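\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\subword}{\sqsubseteq}
\newcommand{\nsubword}{\not\sqsubseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\frag}[2]{\Sigma_{#1,#2}}
\newcommand{\shape}[1]{\Sigma_1[#1]}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\parent}{par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Existential Logic over the Subword Ordering]{The Decidability Border of
Existential Logic Over the Subword Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
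The existential theory of the subword ordering with constants is undecidable,
by a theorem of Halfon, Schnoebelen and Zetzsche. We determine exactly which
patterns of constraints are responsible. Fix a finite partial order $P$ that
the variables without alternation bound must respect. Allow arbitrary
non-subword constraints between these variables, and arbitrary constraints that
involve constants or alternation bounded variables. We prove that the resulting
fragment is decidable if and only if the Hasse diagram of $P$ is a forest. In
particular, prenex sentences are decidable with three unbounded variables and
undecidable with four.

We also answer the two questions with which those authors conclude. Their
fragment $\frag{1}{2}$, known to lie between $\NP$ and $\NEXP$, is
$\NP$-complete. It defines more languages than $\frag{1}{1}$, but the same
alternation bounded ones.
\end{abstract}

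\maketitle

\section{Introduction}
\label{sec-intro}

Deleting some letters of a word $y$ and keeping the others in order produces a
\emph{subword} $x$ of $y$, written $x\subword y$. Thus $abb\subword babab$,
whereas $aaa\nsubword babab$. This relation underlies sequence comparison, the
verification of systems that lose messages, and the termination orderings of
rewriting theory. In each of these settings one would like to solve systems of
subword and non-subword constraints automatically.

\subsection*{The logic of subwords}
Such systems are the existential, or $\Sigma_1$, formulas of first-order logic
over $(A^*,\subword)$, where $A$ is a finite alphabet and every word may be
used as a constant. Here are two small systems:
\begin{align*}
\varphi_1:&\quad x\subword y \;\wedge\; x\subword z \;\wedge\; y\nsubword z \;\wedge\; z\nsubword y,\\
\varphi_2:&\quad x\subword y \;\wedge\; x\subword z \;\wedge\; y\subword t \;\wedge\; z\subword t.
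\end{align*}
Both are easily satisfied. They become real problems when we add side
conditions, such as ``$y$ avoids the subword $bab$'' or ``$z$ has twice as many
$a$'s as $x$''. Conditions of this kind can be stated with constants and with
auxiliary variables that are \emph{alternation bounded}, that is, restricted to
words with a given maximal number of letter changes.

The constraints of $\varphi_1$ form a cycle, and so do those of $\varphi_2$.
Nevertheless the two systems behave very differently. We shall see that one can
decide which side conditions are compatible with $\varphi_1$, but not which are
compatible with $\varphi_2$.

\subsection*{State of the art}
Without constants, the $\Sigma_1$ theory is decidable~\cite{Kuske} and
$\NP$-complete~\cite{KS}. It suffices to guess how the unknown words are
ordered, because every finite partial order embeds into $(\{a,b\}^*,\subword)$.

Halfon, Schnoebelen and Zetzsche~\cite{HSZ} discovered that constants make the
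$\Sigma_1$ theory undecidable. To look for decidable cases they introduced the
fragments $\frag{1}{j}$, in which all but $j$ variable names are alternation
bounded. They proved that $\frag{1}{0}$ and $\frag{1}{1}$ are $\NP$-complete,
that $\frag{1}{2}$ is in $\NEXP$, and that $\frag{1}{3}$ is undecidable. They
left open the complexity of $\frag{1}{2}$, and whether it defines more
languages than $\frag{1}{1}$.

Names can be reused, so the index $j$ restricts the shape of a system and not
the number of its unknowns. With two names, the constraints between unbounded
words form a forest. The undecidability proof for three names uses many
unbounded words and many cycles. To our knowledge, no general result covered
the systems in between, such as $\varphi_1$ and $\varphi_2$.

Later work showed how expressive the unrestricted fragment is. Baumann,
Ganardi, Thinniyam and Zetzsche~\cite{BGTZ} proved that over three or more
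letters it defines all recursively enumerable relations. Kuske and
Zetzsche~\cite{KZ} regained decidability by replacing the universe $A^*$ with
suitable sublanguages. Endrullis~\cite{End} observed that the theorem
of~\cite{HSZ} makes path ordering constraints undecidable for partial
precedences.

\subsection*{Objectives of this paper}
We want to know exactly which patterns of subword constraints can be solved. As
in the logic without constants, a solver may begin by guessing the partial
order $P$ formed by the unbounded words. This leads to a fragment $\shape{P}$
for each finite partial order $P$. Its formulas have one unbounded variable
$x_p$ for each $p\in P$ and assert $x_p\subword x_q$ for $p<q$. They may
contain any non-subword constraints and any side conditions. Every $\Sigma_1$
sentence is equivalent to a finite disjunction of sentences from these
fragments, and we ask for which $P$ the truth problem is decidable.

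\subsection*{Summary of results}
Our main result is a complete answer: \emph{$\shape{P}$ is decidable if and
only if the Hasse diagram of $P$, viewed as an undirected graph, is a forest}
(Theorem~\ref{thm-main}).

Thus non-subword constraints may form arbitrary cycles without harm. The
decision procedure is uniform in $P$, and it also handles arbitrary linear
constraints on letter counts, including length constraints. On the other hand,
one cycle in the Hasse diagram, of any length and orientation, is enough to
define all recursively enumerable sets of numbers over a two-letter alphabet.
As a consequence, we obtain the exact number of unbounded words needed for
undecidability, which is four.

\begin{table}
\begin{center}
\begin{tabular}{l|l|l}
Fragment & Truth problem & Reference\\ \hline
$\frag{1}{2}$ & $\NP$-complete & Theorem~\ref{thm-np}\\
$\shape{P}$, Hasse diagram a forest & decidable & Theorem~\ref{thm-dec}\\
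$\shape{P}$, Hasse diagram with a cycle & undecidable & Theorem~\ref{thm-undec}\\
prenex, three unbounded variables & decidable & Corollary~\ref{cor-four}\\
prenex, four unbounded variables & undecidable & Corollary~\ref{cor-four}
\end{tabular}
\end{center}
\medskip
\caption{Our results on the truth problem, for every alphabet with at least two letters.}
\label{tab-res}
\end{table}

Our second result is that $\frag{1}{2}$ is $\NP$-complete. This was the only
open entry in the complexity classification of~\cite{HSZ}. See
Table~\ref{tab-res} for an overview.

Both upper bounds come from small model theorems: every solution can be
rearranged into one with few letter changes. It follows that the decidable
fragments define no more alternation bounded languages than $\frag{1}{0}$. For
arbitrary languages we show that $\frag{1}{2}$ is strictly stronger than
$\frag{1}{1}$.

\subsection*{Related work}
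Systems without any negation are decidable, even for the embedding of
trees~\cite{BC}. For words they remain so when the tuple of unknowns is
restricted to a regular relation~\cite{BFL}. This is consistent with our
undecidability result, whose side conditions use negation. Positive subword
constraints combined with shuffle are studied in~\cite{AMS}, and negated
constraints for contiguous factors in~\cite{HHHL}. The two-variable logic of
subwords, with arbitrary quantifier alternation, is decidable~\cite{KS,KZ}.

We borrow several ideas. From~\cite{HSZ} we take the strategy of reducing to
$\frag{1}{0}$, used there for one unbounded variable, and the encoding of
multiplication by commutation with $a^nb$. Words that oscillate at very
different frequencies are a familiar tool in the study of common subsequences,
see~\cite{BM}. The exchange argument in Claim~\ref{claim-free} is that of
Eisenbrand and Shmonin~\cite{ES}.

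\subsection*{Outline of the paper}
Section~\ref{sec-basics} defines the fragments and introduces our two tools,
rearrangements and alignments. The two directions of the main result are proved
in Sections~\ref{sec-undec} and~\ref{sec-dec}. Section~\ref{sec-complexity}
settles the complexity of $\frag{1}{2}$, and Section~\ref{sec-expr} compares
the expressive power of the fragments.

\section{Subwords and their logics}
\label{sec-basics}

Throughout, $A$ is a finite, linearly ordered alphabet containing two distinct
letters $a$ and $b$. We write $|x|_c$ for the number of occurrences of the
letter $c$ in the word $x$. A word is \emph{unary} if it belongs to $c^*$ for
some letter $c$, and \emph{sorted} if its letters appear in non-decreasing
order. The \emph{blocks} of $x$ are its maximal nonempty unary factors, and
$\bl(x)$ is their number.

\subsection*{Subwords}
An \emph{embedding} of $x$ into $y$ is a strictly increasing, letter-preserving
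map from the positions of $x$ to those of $y$. We have $x\subword y$ if and
only if there is one. The following properties are standard.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x\subword y$, then $\bl(x)\le\bl(y)$.
\item If $t\ge1$ and $x_j\nsubword y_j$ for $j=1,\dots,t$, then
$x_1\cdots x_t\nsubword y_1\cdots y_t$.
\item For a letter $c$, we have $cx\subword cy$ iff $x\subword y$. If $x$ does
not begin with $c$, then $x\subword cy$ iff $x\subword y$. The same holds at
the right end of words.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem-split}
Let $c_1^{e_1},\dots,c_t^{e_t}$ be the successive blocks of a nonempty word
$x$. Then $x\nsubword y$ if and only if $y=y_1\cdots y_t$ for some words with
$|y_j|_{c_j}<e_j$ for all $j$.
\end{lemma}
\begin{proof}
The ``if'' direction is Fact~\ref{fact}(b). Conversely, assume $x\nsubword y$
and let $y_1$ be the longest prefix of $y$ with $|y_1|_{c_1}<e_1$. If $y_1=y$,
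take the other factors empty. Otherwise $y=y_1c_1y'$ with
$c_1^{e_1}\subword y_1c_1$. Writing $x=c_1^{e_1}x'$, we get $x'\nsubword y'$,
and so $x'\nsubword c_1y'$ by Fact~\ref{fact}(c). Now apply induction to $x'$
and $c_1y'$.
\end{proof}

\subsection*{Logic of subwords}
A \emph{literal} is either \emph{positive}, of the form $s\subword t$, or
\emph{negative}, of the form $s\nsubword t$. Here $s$ and $t$ are variables or
words over $A$. The $\Sigma_1$ formulas are built from literals with $\wedge$,
$\vee$ and $\exists$. Equality is an abbreviation. The \emph{truth problem} of
a fragment asks whether a given sentence of the fragment holds in
$(A^*,\subword)$.

Our upper bounds also allow \emph{counting constraints} as atomic formulas.
These are linear inequalities, with integer coefficients, between the numbers
$|x|_c$ for variables $x$ and letters $c$. They are not part of a fragment
unless we say so.

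\subsection*{Bounding alternations}
Following~\cite{HSZ}, a variable may carry a \emph{bound} $\ell\in\N$, written
in unary. It then ranges over the products of $\ell$ sorted words, and we call
it \emph{bounded}. Its values have at most $\ell|A|$ blocks, and every word
with at most $\ell$ blocks is a possible value. The other variables are
\emph{unbounded}. The fragment $\frag{1}{j}$ consists of the $\Sigma_1$
formulas with at most $j$ names of unbounded variables. A name may be
quantified any number of times.

We use the following results.

\begin{theorem}[Halfon, Schnoebelen, Zetzsche]\label{thm-hsz}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The truth problem for $\frag{1}{0}$ is $\NP$-complete, with or without
counting constraints.
\item Over $\{a,b\}$, and for $c\in\{a,b\}$, each of the predicates
\[ y=c^{|x|_c},\qquad |z|_c=|x|_c+|y|_c,\qquad y\in c^*\wedge z=xy \]
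is defined by a $\Sigma_1$ formula whose quantified variables are bounded.
\end{enumerate}
\end{theorem}

Part (a) is~\cite[Theorem~4.1 and Proposition~4.2]{HSZ}. It is proved there by
a polynomial translation into existential Presburger arithmetic that represents
a word by its exponents. Letter counts are sums of exponents, so counting
constraints can be translated as well. Part (b) consists of items 7, 11 and 13
in the proof of~\cite[Theorem~3.3]{HSZ}.

\subsection*{Fixing the order}
Let $P$ be a finite partial order. A pair $(p,q)$ is a \emph{cover} if $p<q$
and no element lies strictly between $p$ and $q$. The \emph{Hasse diagram} of
$P$ is the undirected graph on $P$ whose edges are the covers. The fragment
$\shape{P}$ consists of the formulas
\[
\exists (x_p)_{p\in P}\ \exists y_1\cdots\exists y_m\colon\quad
\bigwedge_{p<q} x_p\subword x_q \;\wedge\; \psi ,
\]
where the $x_p$ are the only unbounded variables, $\psi$ is built from literals
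with $\wedge$ and $\vee$, and every literal of $\psi$ between two unbounded
variables is negative.

\subsection*{Rearrangements}
Suppose a word is given with a factorization $x=x_1\cdots x_s$. We call the
$s-1$ boundaries between factors \emph{cuts}. A \emph{rearrangement} of $x$ is
a word $x_1'\cdots x_s'$ in which each $x_i'$ is a permutation of $x_i$.
Rearranging preserves letter counts, and adding cuts can only shrink the set of
rearrangements. A few cuts suffice to protect all comparisons with a word that
has few blocks.

\begin{lemma}\label{lem-pin}
Let $\bl(w)\le\beta$. Every word $x$ has a factorization with at most
$2\beta+1$ cuts such that all rearrangements $x'$ satisfy
\[ w\subword x' \iff w\subword x \qquad\text{and}\qquad x'\subword w\iff x\subword w. \]
\end{lemma}
\begin{proof}
If $w\subword x$, cut $x$ so that its $j$-th factor contains the $j$-th block
of $w$ as a subword. If $w\nsubword x$, cut $x$ as in Lemma~\ref{lem-split}. In
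both cases at most $\beta$ cuts ensure the first equivalence. Next, cut $x$
after each of its first $\beta+1$ blocks. Then either $x'=x$, or both words
have more than $\beta$ blocks and neither is a subword of $w$.
\end{proof}

\subsection*{Alignments}
Let $V$ be a finite index set. A \emph{column} is a pair $(c,U)$ consisting of
a letter $c$ and a nonempty \emph{support} $U\subseteq V$. It \emph{contains}
$v$ if $v\in U$. For a sequence $W$ of columns, $\pi_v(W)$ is the word formed
by the letters of the columns that contain $v$. We call $W$ an \emph{alignment}
of the family $(\pi_v(W))_{v\in V}$. To \emph{restrict} $W$ to a subset of $V$,
we intersect all supports with this subset and erase the columns whose support
becomes empty.

For example, $x_u\subword x_v$ holds if and only if the pair $(x_u,x_v)$ has an
alignment in which every column containing $u$ contains $v$.

\begin{lemma}\label{lem-glue}
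Let $T$ be a forest on $V$ and let $(x_v)_{v\in V}$ be words. For every edge
$\{u,v\}$, let $W_{uv}$ be an alignment of $(x_u,x_v)$. Then the family has an
alignment that restricts to $W_{uv}$ on every edge and whose supports are
connected in $T$.
\end{lemma}
\begin{proof}
Remove a vertex $v$ of degree at most one and align the remaining words by
induction, obtaining $W$. If $v$ is isolated, append columns $(c,\{v\})$ that
spell $x_v$. Otherwise let $u$ be its neighbor. The columns containing $u$ in
$W$ correspond, in order, to those in $W_{uv}$. Add $v$ to the support of each
one whose counterpart contains $v$. Then insert the columns $(c,\{v\})$ of
$W_{uv}$, keeping their order and their positions relative to the columns that
contain $u$.
\end{proof}

\section{Undecidability}
\label{sec-undec}

The idea of this section is to carry a word around a cycle of the Hasse diagram
so that it comes back shifted against itself. This forces the word to be
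periodic, and periodic words encode multiplication. Separators allow a single
cycle to do this in many places at once.

\begin{theorem}\label{thm-undec}
Suppose that the Hasse diagram of $P$ contains a cycle. For every recursively
enumerable set $S\subseteq\N$, the language $\{a^k\mid k\in S\}$ is defined by
a formula of $\shape{P}$. In particular, the truth problem for $\shape{P}$ is
undecidable.
\end{theorem}

\begin{proof}
We confine every variable $x$ to $\{a,b\}^*$ with the literals $c\nsubword x$
for the other letters $c$. An \emph{$a$-number} is a number $i$ represented by
a bounded variable with value $a^i$, and \emph{$b$-numbers} are defined
likewise. Theorem~\ref{thm-hsz}(b) lets us state linear relations among
$a$-numbers and among $b$-numbers. It also gives us $|x|_a$ as an $a$-number,
$|x|_b$ as a $b$-number, and the words $a^ib^j$ and $b^ja^i$. None of this
needs further unbounded variables.

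\medskip\noindent\emph{Step 1: Prescribing a factorization.}
Let $|x|_a=i+i'$ and $|x|_b=j+j'$. We claim that $x$ has a prefix $w$ with
$|w|_a=i$ and $|w|_b=j$ if and only if
\[ a^ib^{j'}\subword x \quad\text{and}\quad b^ja^{i'}\subword x. \]
The condition is clearly necessary. For the converse, write $x=ww'$ with
$|w|=i+j$. If $|w|_a<i$, then $|w'|_b<j'$, and so $a^ib^{j'}\nsubword x$ by
Fact~\ref{fact}(b). The case $|w|_b<j$ is symmetric.

Applying this to partial sums, we can state that $x$ is a product of a fixed
number of factors with given letter counts. In particular, we can require some
of these factors to be given powers of $a$ or of $b$.

\medskip\noindent\emph{Step 2: Separators.}
Let $\sigma=a^Mb^N$ and consider
\[ x=y_1\sigma y_2\cdots\sigma y_r,\qquad x'=y_1'\sigma y_2'\cdots\sigma y_r', \]
where both $y_1\cdots y_r$ and $y_1'\cdots y_r'$ have fewer than $M$ letters
$a$ and fewer than $N$ letters $b$. We claim that $x\subword x'$ if and only if
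$y_j\subword y_j'$ for all $j$.

Only one direction needs proof. Let $r\ge2$, write $x=y_1a^Mb^Nz$ and
$x'=y_1'a^Mb^Nz'$, and fix an embedding. The last letter of $y_1a^M$ is mapped
into $y_1'a^M$. Otherwise it would be mapped into $z'$, giving
$b^Nz\subword z'$, although $|z'|_b<(r-1)N\le|b^Nz|_b$. The first letter of
$b^Nz$ is mapped into $b^Nz'$. Otherwise it would be mapped into $y_1'$, giving
$a^M\subword y_1'$. Hence $y_1a^M\subword y_1'a^M$ and $b^Nz\subword b^Nz'$. We
conclude by Fact~\ref{fact}(c) and induction on $r$.

\medskip\noindent\emph{Step 3: Two functions on $P$.}
Fix a cover $(u,v)$ that lies on a cycle, and call all other covers
\emph{ordinary}. Put $L(p)=1$ if $p$ can be reached from $u$ by ascending along
zero or more ordinary covers, and $L(p)=0$ otherwise. Put
\[
R(p)=\begin{cases}0&\text{if }p\le u,\\ 2&\text{if }p\ge v,\\ 1&\text{otherwise.}\end{cases}
\]
Since $(u,v)$ is a cover, we have $L(u)=1$ and $L(v)=0$. For an ordinary cover
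$(p,q)$, both $L(q)-L(p)$ and $R(q)-R(p)$ lie in $\{0,1\}$. Indeed, neither
function decreases along it, and $R(q)-R(p)=2$ would mean $p\le u<v\le q$, so
that $(p,q)=(u,v)$.

\medskip\noindent\emph{Step 4: Multiplication.}
Let $n\ge1$ and $k$ be $a$-numbers and let $m\ge1$ be a $b$-number. Put
$\rho_0=\varepsilon$, $\rho_1=a^n$ and $\rho_2=a^nb$. An
\emph{$(n,m,k)$-gadget} is a family of words
\[ y_p=b^{L(p)}\,X_p\,\rho_{R(p)}\qquad(p\in P), \]
where $X_p\in a^n\{a,b\}^*b$, $|X_p|_a=k$ and $|X_p|_b=m$. It is
\emph{monotone} if $y_p\subword y_q$ for all $p<q$. We claim that a monotone
$(n,m,k)$-gadget exists if and only if $k=nm$.

If $k=nm$, let every $X_p$ be $X=(a^nb)^m$. Then $y_p\subword y_q$ holds for
ordinary covers by Step~3, and $y_u=bX\subword a^nbX=Xa^nb=y_v$.

Conversely, take a monotone gadget and an ordinary cover $(p,q)$. The word
$y_q$ is obtained from $b^{L(p)}X_q\rho_{R(p)}$ by possibly adding $b$ on the
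left, and possibly adding $a^n$ or $b$ on the right. If $b$ is added on the
left, then $y_p$ begins with $a$. If $a^n$ is added on the right, then $y_p$
ends with $b$. If $b$ is added on the right, then $y_p$ ends with $a$. So
Fact~\ref{fact}(c) gives $y_p\subword b^{L(p)}X_q\rho_{R(p)}$. These two words
have the same length, whence $X_p=X_q$.

The rest of the cycle connects $u$ to $v$ by ordinary covers. Thus $X_u$ and
$X_v$ are the same word $X=a^nX'$, and $y_u\subword y_v$ reads
$bX\subword a^nX'a^nb$. By Fact~\ref{fact}(c) we get $bX\subword X'a^nb$, and
the lengths force equality. Hence $a^nbX=Xa^nb$. A word that commutes with the
primitive word $a^nb$ is a power of it~\cite[Chapter~1]{Lot}, so $k=nm$.

\medskip\noindent\emph{Step 5: Diophantine equations.}
By Matiyasevich's theorem~\cite{Mat}, $S$ is the projection onto one coordinate
of the set of solutions in $\N$ of a finite system of equations of the forms
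$k=1$, $k=n+n'$ and $k=nn'$. We represent the unknowns by $a$-numbers and state
the linear equations directly. By Step~4, the equation $k=nn'$ holds if and
only if, for some $b$-number $m\ge1$, there are monotone gadgets with the
parameters
\[ (1,\,m,\,n'+1)\qquad\text{and}\qquad(n+1,\,m,\,k+n+n'+1). \]

Suppose that $r$ gadgets are needed in all, where we may assume $r\ge1$. We let
$\psi$ also state that, for an $a$-number $M$, a $b$-number $N$ and
$\sigma=a^Mb^N$,
\[ x_p=y_{p,1}\,\sigma\,y_{p,2}\cdots\sigma\,y_{p,r}\qquad\text{for all }p\in P. \]
Here $(y_{p,j})_{p\in P}$ must be a gadget with the $j$-th triple of
parameters, and $y_{p,1}\cdots y_{p,r}$ must have fewer than $M$ letters $a$
and fewer than $N$ letters $b$. Step~1 expresses this for each $x_p$
separately. By Step~2, the constraints $x_p\subword x_q$ for $p<q$ hold exactly
when all $r$ gadgets are monotone. Quantifying all variables except the one for
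the projected coordinate yields the required formula.
\end{proof}

This construction uses no negative literal between unbounded variables. If one
wishes, one can also demand $x_p\nsubword x_q$ for all $p\not\le q$. It
suffices to add one more separated factor, left unconstrained, which can hold a
copy of $P$ in $(\{a,b\}^*,\subword)$.

\section{Decidability}
\label{sec-dec}

\begin{theorem}\label{thm-dec}
Given a partial order $P$ whose Hasse diagram is a forest, and a formula of
$\shape{P}$, possibly with counting constraints, one can compute a number
$\ell$ such that giving every unbounded variable the bound $\ell$ yields an
equivalent formula. In particular, the truth problem for these formulas is
decidable.
\end{theorem}

The forest hypothesis serves only to provide an alignment. The work lies in the
next proposition, which simplifies an aligned family while preserving
\emph{all} of its non-subword relations.

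\begin{proposition}\label{prop-small}
Let $W$ be an alignment of words $(x_v)_{v\in V}$, which are given with
factorizations having at most $s_0$ cuts in total. There are rearrangements
$x_v'$ such that for all $u,v\in V$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if every column of $W$ containing $u$ contains $v$, then $x_u'\subword x_v'$;
\item if $x_u\nsubword x_v$, then $x_u'\nsubword x_v'$;
\item $\bl(x_v')$ is at most a number computable from $|A|$, $|V|$ and $s_0$.
\end{enumerate}
\end{proposition}

Cutting $W$ at the given cuts and sorting each piece by letter would achieve
(i) and (iii). To obtain (ii), we plant in $x_u'$ an oscillating pattern that
does not fit into $x_v'$. The difficulty is that positive constraints may copy
any such pattern into $x_v'$. In that case we arrange that an embedding would
lag behind and miss the copy. We first cut $W$ into pieces that offer enough
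letters for these constructions.

\subsection{Cutting into cells}

\begin{lemma}\label{lem-cells}
Let $Z_1,\dots,Z_r$ be subsets of a finite interval of integers, and let
$F\colon\N\to\N$ be computable. Every partition of the interval into at most
$s_1$ intervals can be refined into a partition into $s$ intervals, called
\emph{cells}, such that each cell $C$ with $|C|\ge2$ has the following
properties.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item Every $Z_j$ that meets $C$ has at least $F(s)$ elements in $C$.
\item There is an interval $J\supseteq C$ such that every $Z_j$ that meets $J$
has an element in $C$, one in $J$ to the left of $C$, and one in $J$ to the
right of $C$.
\end{enumerate}
A bound on $s$ can be computed from $s_1$, $r$ and a program for $F$.
\end{lemma}
\begin{proof}
Give a singleton the rank $0$. Give any other cell that meets exactly $t$ of
the sets the rank $2t+1$ if it satisfies (C2), and $2t+2$ if it does not. We
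refine the partition step by step, writing $s$ for the current number of cells.

If $C$ violates (C1) for $Z_j$, cut out each element of $Z_j\cap C$ as a
singleton. This replaces $C$ by at most $2F(s)$ cells. Each of them is a
singleton or avoids $Z_j$, and so has smaller rank.

If $C$ violates (C2), cut out the first and the last element of each nonempty
$Z_j\cap C$. This replaces $C$ by at most $4r+1$ cells. Each of them is a
singleton, or meets fewer sets than $C$, or meets the same sets and satisfies
(C2) with $J=C$. Again the rank drops.

To bound the process, consider sequences of multisets over $\{0,\dots,2r+2\}$.
They start with at most $s_1$ elements, and each step replaces one element of a
multiset of size $s$ by at most $2F(s)+4r+1$ smaller ones. No such sequence is
infinite, because the multiset ordering is well founded. There are finitely
many choices at every step, so by K\H{o}nig's lemma there are finitely many
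sequences. We can list them all and take the size of the largest multiset that
occurs.
\end{proof}

We now begin the proof of Proposition~\ref{prop-small}, assuming that $W$ is
nonempty. A \emph{negative pair} is a pair $e=(u,v)$ with $x_u\nsubword x_v$.
Its \emph{scan} reads $W$ from left to right and matches the letters of $x_u$
greedily. That is, whenever the current column contains $v$ and carries the
first unmatched letter of $x_u$, this letter becomes matched. After a prefix
$W'$ of $W$, the matched letters form the longest prefix of $x_u$ that is a
subword of $\pi_v(W')$. Let $Z_e$ be the set of positions of $W$ at which the
scan matches the last letter of a block of $x_u$.

We apply Lemma~\ref{lem-cells} to the positions of $W$, with the following
sets:
\begin{itemize}
\item for each possible column, the set of positions at which it occurs;
\item for each negative pair $e$, the set $Z_e$.
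\end{itemize}
There are at most $|A|2^{|V|}+|V|^2$ of them. The initial partition has at most
$s_0+1$ intervals and is chosen to induce all the given cuts of the words
$x_v$.

To specify $F$, put $K=2|V|^2$ and define the following numbers from $s$, for
$1\le t\le K$ and $1\le g\le|A|^2$:
\begin{align*}
n&=s(4|A|^2+|A|)+1, & m_t&=2^t n,\\
L_t&=1+\sum_{t'>t}2m_{t'}L_{t'}, & \Lambda&=\sum_{t}2m_tL_t,\\
R_g&=1+\Lambda+\sum_{g'>g}(1+R_{g'}), & F(s)&=s+1+\Lambda+2\sum_g(1+R_g).
\end{align*}
From now on $s$ is the number of cells provided by the lemma. Let
$W=W_1\cdots W_s$ be the corresponding factorization and put
$x_{v,h}=\pi_v(W_h)$. For an interval $I$ of cell indices, $x_{v,I}$ is the
product of the $x_{v,h}$ with $h\in I$. We use $x_{v,<h}$ and $x_{v,\le h}$ in
the same way.

\subsection{Loose and tight pairs}

Cell $h$ is \emph{mixed for $u$} if $x_{u,h}$ is not unary. Such a cell is not
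a singleton. A negative pair $(u,v)$ is \emph{loose} if some cell that is mixed
for $u$ has a column containing $u$ but not $v$. Otherwise it is \emph{tight}.

Let $e=(u,v)$ be tight. Then $x_{u,h}\subword x_{v,h}$ for every cell $h$ that
is mixed for $u$. Among the indices of these cells and the index $s+1$, let $j$
be the least with
\[ x_{u,<j}\nsubword x_{v,<j}. \]
Let $i$ be the last cell before $j$ that is mixed for $u$, or $0$ if there is
none. The minimality of $j$ gives
\[ x_{u,\le i}\subword x_{v,\le i}. \]
We call $I=\{i+1,\dots,j-1\}$ the \emph{gap} of $e$. The word $x_{u,I}$ is
nonempty by the two displayed relations, and each $x_{u,h}$ with $h\in I$ is
unary.

\begin{claim}\label{claim-gap}
If $y$ is any rearrangement of $x_{v,i+1}\cdots x_{v,j-1}$, then
$x_{u,I}\nsubword y$.
\end{claim}
\begin{proof}
On entering the gap, the scan of $e$ has matched all of $x_{u,\le i}$. On
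leaving it, the scan has not matched all of $x_{u,<j}$. So the letters matched
within the gap belong to $x_{u,I}$. This word has at most $s$ blocks, and
therefore $Z_e$ has at most $s<F(s)$ elements in the gap. By (C1), every cell
$h\in I$ is a singleton or avoids $Z_e$.

In a cell $h$ that avoids $Z_e$, the first unmatched letter stays inside one
block of $x_u$, say a block of $c$'s. The scan thus advances by exactly
$|x_{v,h}|_c$ letters, and it would do the same on any permutation of
$x_{v,h}$. Let $z$ be the suffix of $x_{u,I}$ that is unmatched on entering the
gap. We have shown that greedy matching of $z$ gets exactly as far in $y$ as in
$x_{v,I}$. Hence $z\nsubword y$.
\end{proof}

\begin{claim}\label{claim-border}
If $j\le s$, the last letter of $x_{u,I}$ occurs in $x_{u,j}$. If $i\ge1$, the
first letter of $x_{u,I}$ occurs in $x_{u,i}$.
\end{claim}
\begin{proof}
Let $J$ be the interval that (C2) provides for cell $j$. Some column containing
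$u$ occurs in this cell, and hence also in $J$ to its left. So the last column
containing $u$ before cell $j$ lies in $J$, and by (C2) the same column occurs
in cell $j$. Its letter is the last letter of $x_{u,I}$. The second statement
is symmetric.
\end{proof}

\subsection{Rebuilding the cells}

For a letter $c$ that occurs in cell $h$, the \emph{full column} of $c$ in this
cell is
\[ \hat c=\bigl(c,\ \{v\in V\mid c\text{ occurs in }x_{v,h}\}\bigr). \]
It need not occur in $W$. Each negative pair $(u,v)$ now makes at most two
\emph{requests}. A request names a cell and two columns $\gamma,\delta$ that
contain $u$ and have different letters.
\begin{itemize}
\item A loose pair makes a \emph{middle} request at a cell $h$ that witnesses
its looseness. Here $\gamma$ is a column of $W_h$ containing $u$ but not $v$,
and $\delta$ is the full column of another letter of $x_{u,h}$.
\item A tight pair with gap $\{i+1,\dots,j-1\}$ makes a \emph{front} request at
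cell $j$ if $j\le s$, and a \emph{back} request at cell $i$ if $i\ge1$. Here
$\gamma$ and $\delta$ are the full columns of two letters of $x_{u,j}$,
respectively of $x_{u,i}$.
\end{itemize}
Give the requests distinct numbers $t\in\{1,\dots,K\}$. The \emph{pattern} of
request $t$ is
\[ Q_t=\bigl(\gamma^{L_t}\delta^{L_t}\bigr)^{m_t}. \]

Consider a cell $h$ that is not a singleton. Let $Q^{\mathrm f}_h$,
$Q^{\mathrm m}_h$ and $Q^{\mathrm b}_h$ be the products of the patterns of its
front, middle and back requests. List all ordered pairs of distinct letters of
the cell as $(d_1,c_1),\dots,(d_G,c_G)$, and put
\[ H_h=\hat d_1\hat c_1^{\,R_1}\ \hat d_2\hat c_2^{\,R_2}\cdots\hat d_G\hat c_G^{\,R_G}. \]
Writing $\widetilde H_h$ for the mirror image of $H_h$, we define
\[
x'_{v,h}=\pi_v\bigl(H_h\,Q_h^{\mathrm f}\,Q_h^{\mathrm m}\bigr)\;r_{v,h}\;
\pi_v\bigl(Q_h^{\mathrm b}\,\widetilde H_h\bigr),
\]
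where $r_{v,h}$ is the sorted word that makes $x'_{v,h}$ a permutation of
$x_{v,h}$.

Let us check that $r_{v,h}$ exists. We call the columns in this definition
\emph{planted}. There are fewer than $F(s)$ of them. If a planted column with
letter $c$ contains $v$, then so does some column of $W_h$ with letter $c$, and
(C1) gives $|x_{v,h}|_c\ge F(s)$. So no letter is used more often than it is
available.

For a singleton cell we put $x'_{v,h}=x_{v,h}$. Then
$x_v'=x'_{v,1}\cdots x'_{v,s}$ is a rearrangement of $x_v$. It is a product, in
some order, of the words $\pi_v(Q_t)$ and of at most $n-1$ unary words. Hence
$\bl(x_v')\le n+\sum_t2m_t$, which proves (iii).

For (i), suppose that every column of $W$ containing $u$ contains $v$. The same
then holds for the planted columns, so it suffices to show
$r_{u,h}\subword r_{v,h}$. Fix a letter $c$, and count the columns with letter
$c$ that contain $v$ but not $u$. If there are $\alpha$ of them in $W_h$ and
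$\alpha'$ among the planted columns, then
$|r_{v,h}|_c-|r_{u,h}|_c=\alpha-\alpha'$. A planted column is full or occurs in
$W_h$, so $\alpha'>0$ implies $\alpha>0$. In that case (C1) gives
$\alpha\ge F(s)>\alpha'$. Thus $|r_{u,h}|_c\le|r_{v,h}|_c$ for every $c$. As
both words are sorted, (i) follows.

\subsection{Preserving the negative pairs}

Earlier patterns oscillate too few times to accommodate $Q_t$, and later
patterns are too short.

\begin{claim}\label{claim-pattern}
Let $t$ be a request of the pair $(u,v)$. Let $w$ be obtained from $x_v'$ by
replacing its factor $\pi_v(Q_t)$ with a unary word, possibly empty. Then
$\pi_u(Q_t)\nsubword w$.
\end{claim}
\begin{proof}
We have $\pi_u(Q_t)=(c^{L_t}d^{L_t})^{m_t}$ with $c\ne d$. Suppose that this is
a subword of $w$. Delete from $w$ the factors $\pi_v(Q_{t'})$ with $t'>t$. This
removes fewer than $L_t$ letters, so the remaining word still has the subword
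$(cd)^{m_t}$. But its number of blocks is at most
\[ n+\sum_{t'<t}2m_{t'}=(2^{t+1}-3)\,n<2m_t, \]
contradicting Fact~\ref{fact}(a).
\end{proof}

We can now prove (ii). If $(u,v)$ is loose and $t$ is its request, then
$\pi_v(Q_t)$ is unary, because $\gamma$ does not contain $v$.
Claim~\ref{claim-pattern} with $w=x_v'$ gives $x_u'\nsubword x_v'$.

Let $(u,v)$ be tight, with gap $I=\{i+1,\dots,j-1\}$. Unary factors are not
changed by rearranging, so $x'_{u,I}=x_{u,I}$. Suppose that there is an
embedding $f$ of $x_u'$ into $x_v'$. We show that
\begin{equation}\label{eq-inside}
f\text{ maps the last letter of }x'_{u,I}\text{ into }x'_{v,<j}.
\end{equation}

This is trivial if $j=s+1$, so let $j\le s$ and assume that~\eqref{eq-inside}
fails. Let $d$ be the letter in question. By Claim~\ref{claim-border} it occurs
in $x_{u,j}$, and so does some letter $c\ne d$. As the pair is tight, the full
columns $\hat c$ and $\hat d$ of cell $j$ contain both $u$ and $v$. Let $(d,c)$
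be the $g$-th pair in the list for this cell, and write accordingly
\[ H_j=H'\,\hat d\,\hat c^{\,R_g}\,H''. \]
Let $\kappa$ be the number of occurrences of $\hat d$ in $H'\hat d$. The word
$x_u'$ has the factor
\[ d\;\pi_u(H'\hat d)\;c^{R_g}, \]
which starts at the last letter of $x'_{u,I}$. By assumption, $f$ maps this
factor to the right of $x'_{v,<j}$. The factor has $\kappa+1$ letters $d$,
whereas the prefix $\pi_v(H'\hat d\,\hat c^{\,R_g})$ of $x'_{v,j}$ has only
$\kappa$. So its last $d$, and with it the final $c^{R_g}$, is mapped to the
right of this prefix.

The sequence $H''Q_j^{\mathrm f}$ has fewer than $R_g$ columns. Hence the last
letter of $c^{R_g}$ is mapped to the right of $\pi_v(H_jQ_j^{\mathrm f})$. Let
$t$ be the front request of $(u,v)$. The factor $\pi_u(Q_t)$ of $x_u'$ comes
after $c^{R_g}$, so it too is mapped to the right of
$\pi_v(H_jQ_j^{\mathrm f})$. In particular its image avoids the factor
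$\pi_v(Q_t)$. This contradicts Claim~\ref{claim-pattern} and
proves~\eqref{eq-inside}.

The mirror argument, using $Q_i^{\mathrm b}\widetilde H_i$ and the back
request, shows that $f$ maps the first letter of $x'_{u,I}$ to the right of
$x'_{v,\le i}$. Therefore $x_{u,I}\subword x'_{v,I}$, contradicting
Claim~\ref{claim-gap}. This proves (ii) and completes the proof of
Proposition~\ref{prop-small}.\qed

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm-dec}]
Fix values of all variables, free or quantified, that satisfy the
quantifier-free part of the formula. Apply Lemma~\ref{lem-pin} to each $x_p$,
once for every constant and once for the value of every bounded variable. The
total number of cuts is at most a number $s_0$ computable from the formula.

For each cover $(p,q)$, align $x_p$ and $x_q$ so that every column containing
$p$ contains $q$. Lemma~\ref{lem-glue} combines these into one alignment. By
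transitivity, every column containing $p$ then contains all $q>p$.

Replace the $x_p$ by the words $x_p'$ of Proposition~\ref{prop-small}. The
constraints $x_p\subword x_q$ survive by (i), and true negative literals
between unbounded variables survive by (ii). All other literals keep their
truth values by the choice of cuts. Counting constraints keep theirs because
letter counts are unchanged. So the quantifier-free part is still satisfied,
and we can take for $\ell$ the bound in (iii). Decidability follows from
Theorem~\ref{thm-hsz}(a).
\end{proof}

Theorems~\ref{thm-undec} and~\ref{thm-dec} together give our main result.

\begin{theorem}\label{thm-main}
Let $|A|\ge2$ and let $P$ be a finite partial order. The truth problem for
$\shape{P}$ is decidable if and only if the Hasse diagram of $P$ is a forest.
The same holds when counting constraints are allowed.
\end{theorem}

\begin{corollary}\label{cor-four}
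The truth problem for prenex $\Sigma_1$ sentences with at most three unbounded
variables is decidable. With four unbounded variables it is undecidable.
\end{corollary}
\begin{proof}
Consider each of the finitely many quasi-orders that $\subword$ may induce on
the unbounded variables. Identify equivalent variables, and replace the
literals between unbounded variables by their truth values. Then add the
literals that describe the resulting partial order $P$. This turns the sentence
into an equivalent disjunction of sentences from fragments $\shape{P}$ with
$|P|\le3$. A Hasse diagram has no triangle, so all these diagrams are forests.
For the second statement, take for $P$ the four subsets of a two-element set.
\end{proof}

\section{Complexity}
\label{sec-complexity}

Given a $\Sigma_1$ formula, rename its variables so that every quantifier binds
a fresh name. Its \emph{graph} has the unbounded variables as vertices, and two
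distinct variables are adjacent if they occur in a common literal, positive or
negative. We call the formula \emph{acyclic} if this graph is a forest.

Every $\frag{1}{2}$ formula is acyclic; compare~\cite[Proposition~4.7]{HSZ}.
Indeed, in the scope of the quantifier of an unbounded variable $x$, at most
one other unbounded variable is free. Call it the parent of $x$. The parent is
quantified further out or not at all. Every edge joins a variable to its
parent, except possibly one edge between the two free unbounded variables.

\begin{theorem}\label{thm-np}
Given an acyclic formula, possibly with counting constraints, one can compute
in polynomial time a bound $\ell$, in unary, with the following property. For
every satisfying assignment of its quantifier-free part there is another one,
with the same values of the bounded variables, in which every unbounded
variable has at most $\ell$ blocks. Consequently, the truth problems for
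acyclic sentences and for $\frag{1}{2}$ are $\NP$-complete.
\end{theorem}

The patterns of Section~\ref{sec-dec} are far too large for this purpose.
Instead, we build the reasons for the non-subword relations into the alignment
itself, and then minimize it.

\begin{proposition}\label{prop-poly}
Let $T$ be a forest on a set $V$ of $k$ vertices. Let $(x_v)_{v\in V}$ be
words, given with factorizations that have $f$ factors in total, and put
$D=|A|f$. There are rearrangements $x_v'$ with
\[ \bl(x_v')\le(k+1)(4D^2+k) \]
such that $x_u'\subword x_v'\iff x_u\subword x_v$ whenever $u$ and $v$ are
adjacent in $T$.
\end{proposition}

\begin{proof}
Orient each edge as $e=(u,v)$ with $|x_u|\le|x_v|$. Call it \emph{positive} if
$x_u\subword x_v$, and \emph{negative} otherwise. It suffices to preserve this
status, since $x_v\subword x_u$ holds exactly when the edge is positive and the
two lengths are equal. We write $x_{v,i}$ for the $i$-th given factor of $x_v$.

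\medskip\noindent\emph{Certificates.}
An \emph{item} consists of a column whose support is connected in $T$, a
positive integer \emph{weight}, and a \emph{factor index} for each vertex in
the support. A \emph{certificate} is a sequence of items, together with a
nonempty set $B_e$ of items of the sequence for each negative edge $e$. The
members of $B_e$ are the \emph{barriers} of $e$. Items at different places in
the sequence are regarded as distinct. We require the following.
\begin{enumerate}[label=(\Alph*)]
\item For each $v$, the factor indices for $v$ are non-decreasing along the
sequence. The items that contain $v$ with index $i$ and have letter $c$ have
total weight $|x_{v,i}|_c$.
\item For a positive edge $(u,v)$, every item containing $u$ contains $v$.
\item For a negative edge $e=(u,v)$, every barrier of $e$ contains $u$ but not
$v$. No item after the last barrier of $e$ contains $v$. An item that contains
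$v$ but not $u$ has a different letter from the next barrier of $e$.
\end{enumerate}

A certificate defines words $x_v'$: repeat each column according to its weight
and apply $\pi_v$. These are rearrangements by (A), and they respect the
positive edges by (B). For a negative edge $e=(u,v)$, cut the sequence after
each barrier of $e$ except the last. By (C), a piece whose barrier has letter
$c$ contributes more $c$'s to $x_u'$ than to $x_v'$. Hence
$x_u'\nsubword x_v'$ by Fact~\ref{fact}(b). It remains to find a certificate
with at most $(k+1)(4D^2+k)$ items.

We first show that certificates exist. For a positive edge, take an alignment
given by an embedding. For a negative edge $(u,v)$, let
$c_1^{e_1},\dots,c_t^{e_t}$ be the blocks of $x_u$, and write
$x_v=y_1\cdots y_t$ as in Lemma~\ref{lem-split}. For $j=1,\dots,t$, list the
letters of $y_j$, giving the $c_j$'s the support $\{u,v\}$ and the others the
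support $\{v\}$. Follow them with $e_j-|y_j|_{c_j}\ge1$ columns $(c_j,\{u\})$,
the last of which is a barrier. Combining these alignments by
Lemma~\ref{lem-glue} gives a certificate, with all weights equal to $1$ and
with the indices taken from the given factorizations.

Choose a certificate that minimizes $\sum_e|B_e|$ and, subject to this, the
number of items. Call an item \emph{free} if it is not a barrier of any edge.

\begin{claim}\label{claim-free}
There are fewer than $4D^2$ free items.
\end{claim}

An item determines a nonzero vector in $\{0,1\}^D$, which records the triples
$(v,i,c)$ to which it contributes in (A). Suppose that there are $4D^2$ free
items. The sums of their vectors over subsets take at most
$(4D^2+1)^D<2^{4D^2}$ values, so two distinct subsets $X$ and $Y$ have the same
sum. After removing their intersection they are disjoint, and both are
nonempty. Let $\mu$ be the least weight in $X$. Subtract $\mu$ from the weights
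in $X$, add $\mu$ to the weights in $Y$, and delete the items of weight zero.
This preserves (A), (B), (C) and all barriers, and leaves fewer items. The
contradiction proves the claim.

\begin{claim}\label{claim-barrier}
Every negative edge $e$ satisfies $|B_e|\le4D^2+k$.
\end{claim}

Let $e=(u,v)$ be a negative edge and let $\beta$ be a barrier of $e$ other than
the last. Some item containing $v$ but not $u$ has $\beta$ as its next barrier
of $e$, since otherwise we could remove $\beta$ from $B_e$. Choose such an item
and call it $\parent_e(\beta)$. The map $\parent_e$ is injective. Let $T_e$ be
the component of $v$ in $T-e$. Supports are connected, so the support of
$\parent_e(\beta)$ lies in $T_e$.

Now fix $e_0=e$. From any $\beta_0\in B_{e}$ we build a chain of items. Suppose
that $\beta_t\in B_{e_t}$ has been defined, where $e_t=(u_t,v_t)$. If $\beta_t$
is the last barrier of $e_t$, the chain ends. Otherwise put
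$\beta_{t+1}=\parent_{e_t}(\beta_t)$. If this item is free, the chain ends. If
not, choose an edge $e_{t+1}$ with $\beta_{t+1}\in B_{e_{t+1}}$ and continue.

In the last case, the support of $\beta_{t+1}$ is a connected subset of
$T_{e_t}$ that contains $v_t$ and $u_{t+1}$ but not $v_{t+1}$. So $e_{t+1}$ is
an edge of $T_{e_t}$ that points away from $v_t$, and
$T_{e_{t+1}}\subsetneq T_{e_t}$. The chain is therefore finite. Its final item
is free or is the last barrier of some edge, which leaves at most $4D^2+k$
possibilities.

We finish by showing that the final item determines $\beta_0$. The support of
$\beta_{t+1}$ lies in $T_{e_t}\subseteq T_{e_0}$, so it does not contain $u_0$.
Thus $\beta_0$ is the only item of the chain that contains $u_0$. Moreover, the
support of $\beta_{t+1}$ contains $v_t$, while $u_0\notin T_{e_t}$. So $e_t$ is
the first edge of the shortest path in $T$ from this support to $u_0$. Hence
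$\beta_{t+1}$ determines $e_t$, and by injectivity it determines $\beta_t$. We
can therefore retrace the chain from its final item until we meet an item
containing $u_0$. This proves the claim.

There are at most $k$ edges, so the certificate has at most $4D^2+k(4D^2+k)$
items.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-np}]
After renaming, the formula can be put into prenex form without changing its
graph. Take a satisfying assignment of the quantifier-free part. Apply
Lemma~\ref{lem-pin} to the value of each unbounded variable, once for every
constant and once for the value of every bounded variable. Bounds are written
in unary, so this creates polynomially many factors.
Proposition~\ref{prop-poly}, applied to the graph of the formula, now gives
words with polynomially many blocks. All literals and all counting constraints
keep their truth values.

An acyclic sentence is thus equivalent to the $\frag{1}{0}$ sentence obtained
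by giving every unbounded variable the bound $\ell$. Membership in $\NP$
follows from Theorem~\ref{thm-hsz}(a). So does hardness, since $\frag{1}{0}$ is
contained in $\frag{1}{2}$.
\end{proof}

\section{Expressiveness}
\label{sec-expr}

In this section formulas have no counting constraints.

\subsection{Alternation bounded relations}
Theorems~\ref{thm-dec} and~\ref{thm-np} leave the values of bounded variables
untouched, so they immediately give the following.

\begin{corollary}\label{cor-bounded}
Let $\varphi$ be a formula whose free variables are bounded. If $\varphi$ is
acyclic, or belongs to $\shape{P}$ where the Hasse diagram of $P$ is a forest,
then $\varphi$ is effectively equivalent to a $\frag{1}{0}$ formula.
\end{corollary}

The description of the $\frag{1}{0}$-definable languages
in~\cite[Theorem~5.1]{HSZ} therefore applies to all alternation bounded
languages definable in these fragments. That description excludes
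$\{a^nb^n\mid n\in\N\}$. Hence the predicate $|x|_a=|x|_b$, which is definable
in $\frag{1}{3}$ but not in $\frag{1}{1}$~\cite{HSZ}, is not definable in
$\frag{1}{2}$ either.

\subsection{Expressiveness of \texorpdfstring{$\frag{1}{1}$ vs.\ $\frag{1}{2}$}{Sigma(1,1) vs. Sigma(1,2)}}
When the free variable is unbounded, a second unbounded variable does add
power.

\begin{theorem}\label{thm-sep}
The language
\[
L=\bigl\{x\in\{a,b\}^*\bigm|\exists y\in\{a,b\}^*\colon\
y\nsubword x,\ \ 4|y|_a\le|x|_a,\ \ 4|y|_b\le|x|_b\bigr\}
\]
is definable in $\frag{1}{2}$ but not in $\frag{1}{1}$.
\end{theorem}
\begin{proof}
Definability in $\frag{1}{2}$ follows from Theorem~\ref{thm-hsz}(b). For every
$n\ge1$ we have $(a^8b^8)^n\in L$, with the witness $y=(ab)^{n+1}$.

Suppose that a $\frag{1}{1}$ formula defines $L$. Its free variable $x$ must be
unbounded. A free occurrence of $x$ can then be compared only with itself, with
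a constant, or with a bounded variable. By Lemma~\ref{lem-pin}, there is
$s\ge1$ such that every word of $L$ has a factorization into at most $s$
factors all of whose rearrangements belong to $L$.

Apply this to $x=(a^8b^8)^n$ with $n=2s$. Every factor $w$ of $x$ satisfies
$|w|_b\ge|w|_a-8$. It can thus be permuted to begin with $(ab)^t$ for some
$t\ge|w|_a-8$. The resulting rearrangement $x'$ has the subword
$(ab)^{8n-8s}=(ab)^{4n}$, and so contains every word over $\{a,b\}$ of length
at most $4n$. But a witness $y$ for $x'\in L$ would have length at most $4n$.
Hence $x'\notin L$, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec-concl}

We have located the decidability border of the existential logic of subwords in
terms of the order imposed on the unbounded words. A cycle in its Hasse diagram
lets a word be compared with a shifted copy of itself, and this yields all of
Diophantine arithmetic. Without such a cycle the words can be aligned, and then
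no collection of non-subword and counting constraints forces more than a
computable number of letter changes. We have also completed the complexity
classification of~\cite{HSZ} and separated $\frag{1}{1}$ from $\frag{1}{2}$.

We have not determined the complexity of $\shape{P}$ in the decidable case. The
problem is $\NP$-hard, but the procedure obtained from Lemma~\ref{lem-cells}
comes with no elementary bound, and Theorem~\ref{thm-np} applies only when the
negative literals create no cycles either. We leave open whether $\shape{P}$ is
in $\NP$ for every fixed $P$ whose Hasse diagram is a forest.

\end{document}
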